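\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16.1cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathbb{L}^\Omega}

\title{A short proof of the minimal connection bound for liftings
of Sobolev maps via double coverings}
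\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canevari, Dipasquale and Stroffolini proved that, when a planar Sobolev
map is lifted through a double covering, the jump set of the lifting is
at least as long as a minimal connection of the non-orientable
singularities. They also identified the cases of equality. We give a
short proof of both statements. Counting jumps modulo two on a square
grid produces lattice paths that join the singularities to each other or
to the boundary, at the cost of a factor~$\sqrt{2}$ in length.
Since~$\sqrt{2} < 2$, the limits of these paths cannot overlap, and the
sharp bound follows. The argument works in any bounded open set.
\end{abstract}

Let~$\Pi\colon\EE\to\NN$ be a covering between closed Riemannian
manifolds. A \emph{lifting} of a map~$u\colon\Omega\to\NN$ is a
map~$v\colon\Omega\to\EE$ with~$\Pi\circ v = u$ almost everywhere.
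Topological singularities can prevent a Sobolev map from having a Sobolev
lifting. Liftings of bounded variation exist in great
generality~\cite{DavilaIgnat, IgnatLamy, CO-lifting}, and one may then ask
how large their jump set has to be. We consider this question
for~$\Omega\subseteq\R^2$ and coverings with two sheets. The model case is
that of orienting a line field, such as the director of a nematic liquid
crystal.

The answer involves a non-oriented version of the minimal connections of
Brezis, Coron and Lieb~\cite{BrezisCoronLieb}. Following~\cite{CDS}, a
\emph{connection relative to~$\Omega$} for distinct
points~$a_1, \ldots, a_p\in\Omega$ is a finite
family~$\{L_1, \ldots, L_q\}$ of closed, non-degenerate segments such that
\begin{enumerate}[label=(\roman*)]
 \item all the segments lie in~$\overline{\Omega}$;
 \item every segment has one endpoint in~$\{a_1, \ldots, a_p\}$ and the
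 other in~$\{a_1, \ldots, a_p\}\cup\partial\Omega$;
 \item every~$a_i$ is an endpoint of an odd number of segments.
\end{enumerate}
We write~$\LL(a_1, \ldots, a_p)$ for the infimum of the total
length~$\sum_j\HH^1(L_j)$ over these families, and we call a connection
\emph{minimal} if it attains the infimum. Below, $\J_v$ is the jump set
of~$v$, and two sets are equal~$\mathrm{mod}\ \HH^1$ if their symmetric
difference is $\HH^1$-null. Orientability is recalled in
Subsection~\ref{sect:prelim}.

\begin{theorem}[cf.~{\cite[Theorem~1]{CDS}}] \label{th:main}
 Let~$\Pi\colon\EE\to\NN$ be a smooth double covering between closed
 Riemannian manifolds, and let~$a_1, \ldots, a_p, b_1, \ldots, b_r$ be
 distinct points of a bounded open set~$\Omega\subseteq\R^2$. Suppose that
 \[
  u\in W^{1,2}_{\loc}(\Omega\setminus
  \{a_1, \ldots, a_p, b_1, \ldots, b_r\}, \, \NN)
 \]
 has non-orientable singularities at~$a_1, \ldots, a_p$ and orientable
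 ones at~$b_1, \ldots, b_r$. Then every lifting~$v\in\BV(\Omega, \EE)$
 of~$u$ satisfies
 \begin{equation} \label{main}
  \HH^1(\J_v) \geq \LL(a_1, \ldots, a_p).
 \end{equation}
 Moreover, \eqref{main} is an equality precisely
 when~$\J_v = L_1\cup\cdots\cup L_q \mod\HH^1$ for some minimal
 connection~$\{L_1, \ldots, L_q\}$ of~$a_1, \ldots, a_p$ relative
 to~$\Omega$.
\end{theorem}

Theorem~\ref{th:main} is due to Canevari, Dipasquale and
Stroffolini~\cite{CDS}. They assume in addition that~$\Omega$ is simply
connected and of class~$C^2$, that~$u\in W^{1,1}(\Omega,\NN)$ and
that~$v\in\SBV(\Omega,\EE)$; we will not need these hypotheses. The case of
a convex domain, with~$v$ continuous near the boundary, was treated earlier
by Canevari, Majumdar, Stroffolini and
Wang~\cite[Proposition~A.1]{CMSW}, by means of currents modulo two. Both
papers apply the result to a model of ferronematics. We have nothing to add
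to that application.

The only proof of~\cite[Theorem~1]{CDS} that we know of is the original
one. It first studies the geometry of minimal connections and constructs a
lifting that jumps along one of them. Any other lifting differs from this
one on a set of finite perimeter, whose boundary is split into countably
many Jordan curves by a theorem of Ambrosio, Caselles, Masnou and
Morel~\cite{ACMM}. The curves are cut into arcs, the arcs are classified,
and an infinite sequence of modifications of the set reduces the problem to
a finite graph.

We obtain a finite graph directly from~$v$, by looking at a square grid.
Around each cell, $v$ jumps an odd number of times exactly when the cell
contains one of the~$a_i$. Hence, by crossing only sides that carry an odd
number of jumps, we can join the points~$a_i$ to each other or to the
boundary. Such lattice paths may be longer than~$\J_v$, but only by a
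factor~$\sqrt{2}$, and this bound is local. As the mesh goes to zero, the
paths therefore converge to curves that lie in~$\J_v$ and cover almost
every point of it at most~$\sqrt{2}$ times, that is, at most once. This
gives the inequality and the equality case together. No comparison lifting,
geometric property of minimal connections, or structure theorem for sets of
finite perimeter or currents is needed. Apart from elementary facts, we use
the slicing of BV maps along lines and the density of smooth maps that
underlies the notion of orientable singularity.

Most of the ingredients are borrowed. The principle that, modulo two, the
boundary of~$\J_v$ in~$\Omega$ consists of the points~$a_i$ comes
from~\cite{CMSW, CDS}. Splitting a graph into trails between odd vertices
is a classical argument, used also in~\cite[Lemma~1.13]{CDS}. Moving a
chain to a generically translated grid is the idea of the deformation
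theorem~\cite{FedererFleming, White}; see~\cite{ABO} for dual grids in the
study of topological singularities. Riemann sums of integrable functions
were studied by Jessen~\cite{Jessen}. Finally,
Proposition~\ref{prop:curves} below is a relative of the known structure
results for one-dimensional currents (see~\cite[4.2.25]{Federer},
\cite{PaoliniStepanov} and, modulo an integer, \cite{MarcheseStuvard}),
where passing to the limit in polygonal paths is a familiar technique. We
do not rely on these results. Our contribution is the observation that,
because~$\sqrt{2} < 2$, the crude grid approximation already gives the
sharp statement.

The paper is organised as follows. Subsection~\ref{sect:prelim} states the
results we quote, and Subsection~\ref{sect:grids} contains two lemmas on
grids. In Subsection~\ref{sect:curves} we deduce Theorem~\ref{th:main} from
Proposition~\ref{prop:curves}, which is proved in
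Subsection~\ref{sect:proof}.

\setcounter{equation}{0}
\numberwithin{equation}{section}

\section{Jump sets and relative minimal connections}

\subsection{Preliminary results and notation}
\label{sect:prelim}

We regard~$\NN$ and~$\EE$ as compact submanifolds of Euclidean spaces. We
fix~$u$, $v$ as in Theorem~\ref{th:main} and set
$A := \{a_1, \ldots, a_p\}$, $S := A\cup\{b_1, \ldots, b_r\}$. Joining
each~$a_i$ to a nearest point of~$\partial\Omega$ gives a connection,
so~$\LL(a_1, \ldots, a_p)$ is finite. The theorem is therefore trivial
if~$\HH^1(\J_v) = +\infty$, and from now on we assume
that~$\HH^1(\J_v) < +\infty$.

\paragraph{Orientable loops and singularities.}
A continuous loop in~$\NN$ is \emph{orientable} if it lifts to a continuous
loop in~$\EE$. As there are only two sheets, in this case both of its
liftings as a path are closed. Orientability is invariant under free
homotopy~\cite[Proposition~1.30]{Hatcher}, hence under uniformly small
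perturbations. For~$c\in S$ and a.e.~small~$\rho > 0$, the restriction
of~$u$ to~$\partial B_\rho(c)$ is of class~$W^{1,2}$, so it defines a
continuous loop. The singularity~$c$ is \emph{orientable} (respectively,
\emph{non-orientable}) if this loop is orientable (respectively,
non-orientable) for a.e.~small~$\rho$.

\begin{prop}[{\cite[p.~267]{SchoenUhlenbeck}}] \label{prop:density}
 There are $\NN$-valued maps~$u_n$ such that, for every open
 set~$V\Subset\Omega\setminus S$, the map~$u_n$ is defined and smooth
 in~$V$ for large~$n$, and~$u_n\to u$ in~$W^{1,2}(V)$.
\end{prop}

The maps~$u_n$ are obtained by mollifying~$u$ and projecting onto~$\NN$.
This is possible because, by the Poincar\'e inequality, the mollification
at scale~$\varepsilon$ takes at~$x$ a value
within~$C\norm{\nabla u}_{L^2(B_\varepsilon(x))}$ of~$\NN$. By Fubini's
theorem and the Sobolev embedding in dimension one, we may pass to a
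subsequence with the following property. On almost every horizontal line,
vertical line, and circle centred at a point of~$S$, the maps~$u_n$
converge to the continuous representative of~$u$, locally uniformly
in~$\Omega\setminus S$.

\paragraph{Restrictions of BV maps to lines.}
We identify~$v$ with its precise representative. The following facts hold
for any vector-valued BV map;
see~\cite[Theorems~2.93, 3.78, 3.107 and~3.108]{AFP}.

\begin{prop} \label{prop:slicing}
 The Borel set~$\J_v$ is countably $\HH^1$-rectifiable.
 Let~$\tau = (\tau_1, \tau_2)$ be its approximate unit tangent, and
 let~$i\in\{1, 2\}$.
 \begin{enumerate}[label=(\roman*)]
  \item For a.e.~$t\in\R$, the restriction of~$v$
  to~$\Omega\cap\{x_i = t\}$ is continuous at each point outside~$\J_v$
  and has two distinct one-sided limits at each point of~$\J_v$.
  \item For any Borel function~$\varphi$ that is $\HH^1$-integrable
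  on~$\J_v$, we have
  \begin{equation} \label{coarea}
   \int_{\R} \ \sum_{x\in\J_v, \ x_i = t} \varphi(x) \dd t
   = \int_{\J_v} \varphi \abs{\tau_i} \dd\HH^1 .
  \end{equation}
 \end{enumerate}
\end{prop}

\subsection{Properties of generic grids}
\label{sect:grids}

For~$h > 0$ and~$s\in(0,1)^2$, the \emph{grid}~$G(h, s)$ is the union of
the lines~$\{x_i = h(z + s_i)\}$, where~$i\in\{1, 2\}$ and~$z\in\Z$. Its
\emph{cells} are the closed squares of side~$h$ into which it divides the
plane. We always take~$h$ so small that no cell can contain two points
of~$S$.

\begin{lemma} \label{lemma:parity}
 For each such~$h$ and a.e.~$s$, the grid~$G(h, s)$ does not meet~$S$, the
 set~$\J_v\cap G(h, s)$ is finite and contains no corner of a cell, and
 \begin{equation} \label{parity}
  \#(\J_v\cap\partial Q) \equiv \#(A\cap Q) \mod 2
  \qquad \textrm{for every cell } Q\subseteq\Omega.
 \end{equation}
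\end{lemma}
\begin{proof}
 For a.e.~$s$, the grid avoids~$S$ and the corners avoid~$\J_v$, which has
 zero area. Also for a.e.~$s$, each of the finitely many grid lines that
 meet~$\Omega$ is generic in the following sense: it satisfies
 Proposition~\ref{prop:slicing}(i); it contains finitely many points
 of~$\J_v$, by~\eqref{coarea}; and along it, in~$\Omega\setminus S$, the
 maps~$u_n$ converge locally uniformly to a map that
 equals~$\Pi\circ v$ a.e. Fix such an~$s$ and a cell~$Q\subseteq\Omega$.
 Then~$u_n|_{\partial Q}$ converges uniformly to a continuous loop~$w$,
 and~$w = \Pi\circ v$ a.e.~on~$\partial Q$. We show that each side
 of~\eqref{parity} is even if and only if~$w$ is orientable.

 If~$Q\cap S = \emptyset$, then~$u_n|_{\partial Q}$ is null-homotopic for
 large~$n$, so~$w$ is orientable. If~$Q\cap S = \{c\}$, take a small
 generic circle around~$c$ inside~$Q$. For large~$n$, the map~$u_n$
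 provides a homotopy between its restrictions to~$\partial Q$ and to the
 circle. By uniform convergence on both, $w$ is orientable if and only
 if~$c$ is. This settles the right-hand side.

 The restriction of~$v$ to~$\partial Q$ is continuous away from~$\J_v$,
 corners included, so it is a lifting of~$w$ at every point
 of~$\partial Q\setminus\J_v$. At~$x\in\J_v\cap\partial Q$ its one-sided
 limits are distinct, so they are the two points of~$\Pi^{-1}(w(x))$. Go
 once around~$\partial Q$, starting from a corner, and lift~$w$ to a
 continuous path~$\widetilde{w}$ with the same initial value as~$v$. The
 map~$v$ switches between agreeing and disagreeing with~$\widetilde{w}$ at
 each point of~$\J_v$, and nowhere else. Thus~$\widetilde{w}$ is closed if
 and only if~$\#(\J_v\cap\partial Q)$ is even.
\end{proof}

\begin{lemma} \label{lemma:count}
 There are grids~$G_k = G(h_k, s)$, with~$h_k\to 0$, that satisfy the
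 conclusions of Lemma~\ref{lemma:parity} and
 \begin{equation} \label{count}
  \lim_{k\to+\infty} h_k \sum_{x\in\J_v\cap G_k} \varphi(x)
  = \int_{\J_v} \varphi \left(\abs{\tau_1} + \abs{\tau_2}\right) \dd\HH^1
  \qquad \textrm{for all } \varphi\in C(\overline{\Omega}).
 \end{equation}
\end{lemma}
\begin{proof}
 For~$g\in L^1(\R)$, consider the Riemann sums
 $R_h g(t) := h\sum_{z\in\Z} g(h(z + t))$, with~$t\in(0,1)$. They satisfy
 $\norm{R_h g}_{L^1(0,1)}\leq\norm{g}_{L^1(\R)}$, and they converge
 uniformly to the constant~$\int_\R g$ as~$h\to 0$
 if~$g\in C_{\mathrm{c}}(\R)$. By density, $R_h g\to\int_\R g$
 in~$L^1(0,1)$ for every~$g\in L^1(\R)$.

 Given~$\varphi$, let~$g_i(t)$ be the sum on the left-hand side
 of~\eqref{coarea}. For a.e.~$s$ we have
 \[
  h\sum_{x\in\J_v\cap G(h, s)}\varphi(x) = R_h g_1(s_1) + R_h g_2(s_2).
 \]
 By~\eqref{coarea}, this function of~$s$ converges in~$L^1((0,1)^2)$ to
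 the right-hand side of~\eqref{count}. A diagonal argument gives a
 sequence~$h_k\to 0$ along which it converges for a.e.~$s$, for
 all~$\varphi$ in a countable dense subset of~$C(\overline{\Omega})$
 containing the constant~$1$. Choose such an~$s$ for which
 Lemma~\ref{lemma:parity} applies to every~$h_k$. The case~$\varphi = 1$
 shows that~$h_k\,\#(\J_v\cap G_k)$ is bounded, so~\eqref{count} extends
 to all~$\varphi\in C(\overline{\Omega})$.
\end{proof}

\subsection{Liftings and systems of curves}
\label{sect:curves}

We will use the grids~$G_k$ to find curves inside the jump set.

\begin{prop} \label{prop:curves}
 There exist Lipschitz curves~$\gamma_1, \ldots, \gamma_N\colon[0,1]\to\R^2$,
 with images~$\Gamma_1, \ldots, \Gamma_N$, such that:
 \begin{enumerate}[label=(\roman*)]
  \item each curve joins a point of~$A$ to a different point
  of~$A\cup\partial\Omega$, and each point of~$A$ is an endpoint of exactly
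  one curve;
  \item $\HH^1(\Gamma_j\setminus\J_v) = 0$ for all~$j$,
  and~$\HH^1(\Gamma_i\cap\Gamma_j) = 0$ for all~$i\neq j$.
 \end{enumerate}
\end{prop}

Granting this, it only remains to straighten the curves.

\begin{proof}[Proof of Theorem~\ref{th:main}]
 Let~$C_j$ be the segment from~$\gamma_j(0)$ to~$\gamma_j(1)$. We
 have~$\HH^1(C_j)\leq\HH^1(\Gamma_j)$, with equality only
 if~$\Gamma_j = C_j \mod\HH^1$. Indeed, $\Gamma_j$ contains a simple arc
 with the same endpoints, and the $\HH^1$-measure of a simple arc is its
 length (see e.g.~\cite[Section~3.2]{Falconer}).

 If~$C_j\subseteq\overline{\Omega}$, we keep it. Otherwise, we follow~$C_j$
 from each of its endpoints in~$A$ until it first meets~$\partial\Omega$,
 and keep only these one or two pieces; this strictly decreases the length.
 By Proposition~\ref{prop:curves}(i), the segments we have kept form a
 connection relative to~$\Omega$. Using Proposition~\ref{prop:curves}(ii)
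 for the last two steps, we obtain
 \begin{equation} \label{chain}
  \LL(a_1, \ldots, a_p)
  \leq \sum_{j=1}^N \HH^1(C_j)
  \leq \sum_{j=1}^N \HH^1(\Gamma_j)
  = \HH^1\bigg(\bigcup_{j=1}^N \Gamma_j\bigg)
  \leq \HH^1(\J_v),
 \end{equation}
 which is~\eqref{main}.

 Suppose that~\eqref{main} is an equality, so that all three inequalities
 in~\eqref{chain} are equalities. By the first, no segment was shortened
 and~$\{C_1, \ldots, C_N\}$ is a minimal connection. By the other two,
 $\bigcup_j C_j = \bigcup_j\Gamma_j = \J_v \mod\HH^1$. Conversely,
 if~$\J_v = \bigcup_j L_j \mod\HH^1$ for a minimal
 connection~$\{L_1, \ldots, L_q\}$, then
 $\HH^1(\J_v)\leq\sum_j\HH^1(L_j) = \LL(a_1, \ldots, a_p)$,
 so~\eqref{main} is an equality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:curves}}
\label{sect:proof}

Let~$G_k$ be given by Lemma~\ref{lemma:count}. We call a cell of~$G_k$, and
its centre, \emph{inner} if the cell is contained in~$\Omega$, and
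\emph{outer} otherwise. For large~$k$, the points~$a_1, \ldots, a_p$ lie in
distinct inner cells, whose centres we denote by~$a_1^k, \ldots, a_p^k$.

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
 We construct lattice paths, pass to the limit, and rule out overlaps.

 \begin{step}[Lattice paths]
  Join the centres of two adjacent cells by a straight edge whenever at
  least one of the cells is inner and their common side contains an odd
  number of points of~$\J_v$. This defines a finite graph.
  By~\eqref{parity}, its inner vertices of odd degree are
  exactly~$a_1^k, \ldots, a_p^k$.

  Start from an inner vertex of odd degree and walk along the graph,
  without repeating an edge, until reaching an outer vertex or another
  inner vertex of odd degree. The walk cannot get stuck earlier: on
  arriving at a vertex of even degree we have used an odd number of its
  edges, and on returning to the starting vertex we have used an even
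  number of its edges. Now delete the edges of the walk. Its inner
  endpoints become even, and no other inner vertex changes parity. Repeat
  until no inner vertex of odd degree is left.

  We obtain paths~$\gamma_1^k, \ldots, \gamma_N^k$, with~$N\leq p$, which
  together use no edge twice. Each path has distinct endpoints and starts
  at some~$a_i^k$, and each~$a_i^k$ is an endpoint of exactly one path. Any
  other endpoint is the centre of an outer cell adjacent to an inner one,
  so it lies within distance~$h_k$ of~$\partial\Omega$. Along a
  subsequence, neither~$N$ nor the indices~$i$ of the points~$a_i^k$ at
  which each~$\gamma_j^k$ starts and ends depend on~$k$. We
  parametrise~$\gamma_j^k$ on~$[0,1]$ with constant speed~$\lambda_j^k$.
 \end{step}

 \begin{step}[Passing to the limit]
  To each edge, assign a point of~$\J_v$ on the side that it crosses. The
  edge has length~$h_k$ and lies within distance~$h_k$ of this point.
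  Different edges receive different points, because~$\J_v$ contains no
  corner. Therefore, if~$\varphi\geq 0$ is a uniformly continuous function
  on~$\R^2$, with modulus of continuity~$\omega$, then
  \begin{equation} \label{discrete}
   \sum_{j=1}^N \lambda_j^k \int_0^1 \varphi(\gamma_j^k(t)) \dd t
   \leq h_k \sum_{x\in\J_v\cap G_k} \big(\varphi(x) + \omega(h_k)\big).
  \end{equation}
  Taking~$\varphi = 1$ and using~\eqref{count}, we see that the speeds are
  bounded. By the Arzel\`a--Ascoli theorem, along a further subsequence we
  have~$\lambda_j^k\to\lambda_j$ and~$\gamma_j^k\to\gamma_j$ uniformly,
  where~$\gamma_j$ is $\lambda_j$-Lipschitz. These curves satisfy~(i), by
  Step~1.

  The Lipschitz bound gives
  $\HH^1(\Gamma_j\cap B)\leq\lambda_j\,|\gamma_j^{-1}(B)|$ for every Borel
  set~$B\subseteq\R^2$, where~$\abs{\,\cdot\,}$ is the Lebesgue measure.
  Letting~$k\to+\infty$ in~\eqref{discrete}, and using~\eqref{count}
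  and~$\abs{\tau_1} + \abs{\tau_2}\leq\sqrt{2}$, we deduce
  \[
   \sum_{j=1}^N \int_{\Gamma_j}\varphi \dd\HH^1
   \leq \sum_{j=1}^N \lambda_j \int_0^1 \varphi(\gamma_j(t)) \dd t
   \leq \sqrt{2}\int_{\J_v}\varphi \dd\HH^1 .
  \]
  This compares two finite Borel measures on all non-negative
  $\varphi\in C_{\mathrm{c}}(\R^2)$. Hence
  \begin{equation} \label{local}
   \sum_{j=1}^N \HH^1(\Gamma_j\cap B) \leq \sqrt{2}\,\HH^1(\J_v\cap B)
   \qquad \textrm{for every Borel set } B\subseteq\R^2.
  \end{equation}
 \end{step}

 \begin{step}[The curves lie in the jump set and do not overlap]
  For~$B = \R^2\setminus\J_v$, the inequality~\eqref{local}
  gives~$\HH^1(\Gamma_j\setminus\J_v) = 0$ for all~$j$.
  For~$B = \Gamma_i\cap\Gamma_j$ with~$i\neq j$, it gives
  \[
   2\,\HH^1(B)\leq\sqrt{2}\,\HH^1(B) < +\infty,
  \]
  so~$\HH^1(B) = 0$. This proves~(ii). \qedhere
 \end{step}
\end{proof}

\end{document}
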